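\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}
\newcommand{\rev}{\mathcal{R}}
\newcommand{\Reg}{\mathrm{Reg}}

\title{Learning and Efficiency with Dynamic Population\\ via Random Restarts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lykouris, Syrgkanis and Tardos proved that players with low adaptive regret reach efficient outcomes in smooth games, even when a nearly constant fraction of them is replaced in every round. Their proof needs a stable sequence of near-optimal solutions, which they construct with a layered greedy algorithm or with differentially private optimization.

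We give a short, self-contained proof that uses neither. We compare the players to an allocation that is reset to the optimum at random times and otherwise only drops those who leave. Its analysis is a one-line recursion, and it applies to every smooth mechanism with downward-closed allocations. The bounds also improve: for first-price auctions the guaranteed fraction of the optimal welfare rises from $1/4$ to $1/2$ for unit-demand bidders, and richer valuations no longer require a large market. A deterministic version of the argument handles congestion games.
\end{abstract}

\section{Introduction}

The price of anarchy \cite{KP99} measures how much welfare is lost when agents act in their own interest. In smooth games and mechanisms \cite{Rou15,ST13}, bounds on this loss hold not only at equilibrium but also when a fixed group of players learns by repeated play. In advertising markets and communication networks, however, the group is not fixed.

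Lykouris, Syrgkanis and Tardos \cite{LST} model this by replacing each player, with probability $p$ per round, by a newcomer of arbitrary type. Their main result is that the static guarantees survive a turnover rate $p$ that barely depends on the number of players. The proof has two parts. A general \emph{efficiency theorem} shows that adaptive learners compete with any slowly changing sequence of solutions. Most of the work then goes into showing that such a sequence exists and is nearly optimal. For matching markets this takes a greedy algorithm on rounded values and a potential function. For large markets and routing it takes jointly differentially private algorithms \cite{HHRRW16,RRUW15} and a coupling of their outputs over time.

\subsection{Our contribution}

We reprove both parts, and replace all of these constructions by one elementary idea: keep an optimal solution for a while, and then compute a new one.

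\paragraph{Our results.}
Theorem~\ref{thm:stable} is the efficiency theorem of \cite{LST}, for games and for mechanisms, with the same bounds. Theorem~\ref{thm:restart} shows that for mechanisms with downward-closed allocations its stability hypothesis is unnecessary. We then derive the three results that \cite{LST} call main theorems, and their theorem on asymptotic optimality. In the summary below, $\eta$ is the loss beyond the static guarantee, and we suppress logarithms and the range of values and latencies.
\begin{itemize}
\item \emph{First-price auctions} (Theorem~\ref{thm:first}). We obtain $1/2-\eta$ of the optimum when $p\lesssim\eta^3$, for submodular bidders and any supply. In \cite{LST} the guarantee is $1/4-\eta$ for unit-demand bidders. It is $1/2-\eta$ for $n$ gross-substitute bidders when the supply $B$ is large and $p\lesssim \eta^5B/n$.
\item \emph{Uniform-price auctions with uncertain participation} (Theorem~\ref{thm:uniform}). For large supply we obtain $1-\eta$ of the optimum when $p\lesssim\eta^3$, in place of $p\lesssim\eta^5B/n$.
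\item \emph{Linear congestion games on $m$ edges} (Theorem~\ref{thm:routing}). The cost is within a factor $5/2+\eta$ of the optimum when $p\lesssim\eta^3/m^6$, for any number of players. In \cite{LST} this takes $p\lesssim\eta^4/m^{10}$ and many players.
\end{itemize}
After each theorem we check that it implies the corresponding bound of \cite{LST}, constants included. At three places the printed statements need a correction or a convention, which we spell out in Remark~\ref{rem:reading}.

\paragraph{Our techniques.}
The constructions of \cite{LST} keep the benchmark close to the current optimum in \emph{every} round. But the theorems concern only the sum of the optima over time. Take the optimal allocation of round $\tau$ and delete its winners as they depart. After $r$ more rounds it may be far from optimal, since valuable bidders may have arrived. Its expected value, however, is still $(1-p)^r$ times the optimum \emph{of round $\tau$}, whoever the newcomers are. So we can keep it for about $\eta/p$ rounds and lose only an $O(\eta)$ fraction of that value. If the restart times are random, every round has a chance to supply the benchmark. We choose the restart probabilities so that the optimum of each round is collected exactly $1-\eta$ times in expectation.

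\subsection{Related work}

\paragraph{Learning in dynamic games.}
The closest work is \cite{LST}; we refer throughout to its May 2020 version. Foster et al.\ \cite{FLLST16} allow a wider class of learning algorithms and improve the admissible turnover, but still assume a stable near-optimal sequence. Cummings et al.\ \cite{CLRRW16} obtain such sequences from short coordination protocols, again through differential privacy. We know of no earlier proof that avoids both the greedy and the privacy constructions. Section~\ref{sec:poa} is the argument of \cite{LST} in compressed form. The new argument is in Section~\ref{sec:restart} and in its analogue in Section~\ref{sec:routing}.

\paragraph{Occasional re-optimization.}
Recomputing a solution only from time to time is a standard device. Gupta and Peng \cite{GP13} use it to maintain approximate matchings. In online learning, Besbes, Gur and Zeevi \cite{BGZ15} and Zhang et al.\ \cite{ZYJZ18} bound dynamic regret by freezing the comparator on blocks of rounds, and Section~\ref{sec:routing} follows that pattern. These analyses rely on the optimum changing slowly. In an auction with many more bidders than items it need not, and we rely on the randomness of departures instead.

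\paragraph{Static smoothness.}
The one-shot inequalities that we use are known in essence \cite{ST13,CK05,FILRS16}, and we prove them in Appendix~\ref{app:smooth}. Our lotteries for uncertain participation are a form of the Bayesian extension argument \cite{Rou12,Syr12}, used for the same purpose in \cite{FILRS16,LST}.

\section{Preliminaries}

\subsection{Model}

A stage game with $n$ players, each with at most $N$ strategies, is played in rounds $1,\dots,T$. In round $t$ the type profile is $v^t$ and the strategy profile is $s^t$. After each round, each player is replaced with probability $p\in(0,1]$, independently of the other players and of the past. The type of her successor is arbitrary. We write $\Lambda=\ln(NT)$.

In a \emph{cost game}, player $i$ has cost $c_i(s;v_i)$ and the social cost is $C(s;v)=\sum_ic_i(s;v_i)$. In a \emph{mechanism}, she has quasi-linear utility $u_i(s;v_i)$, the revenue is $\rev(s)\ge0$, and the welfare is $W(s;v)=\sum_iu_i(s;v_i)+\rev(s)$. As in \cite{LST}, utilities are nonnegative at the profiles actually played.

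A feasible \emph{solution} $x=(x_1,\dots,x_n)$ of the underlying optimization problem has cost $C(x;v)$ or welfare $W(x;v)=\sum_iv_i(x_i)$, where $v_i(\emptyset)=0$. The best value is $\opt(v)$. In a mechanism, the players with $x_i\ne\emptyset$ are the \emph{winners} of $x$, and $m$ is an upper bound on their number. Solutions are \emph{downward closed} if replacing any $x_i$ by $\emptyset$ preserves feasibility. We abbreviate
\[
\mathsf C=\sum_t\E[C(s^t;v^t)],\qquad \mathsf W=\sum_t\E[W(s^t;v^t)],\qquad \mathsf{OPT}=\sum_t\E[\opt(v^t)].
\]

\subsection{Background from learning theory and game theory}

We keep the behavioral assumption of \cite{LST} throughout. It is based on adaptive regret \cite{HS07,LS15} and is stated for payoffs normalized to $[0,1]$.

\begin{assumption}[Adaptive learning]\label{ass:learn}
Fix the turnover and the types. For each player $i$, each interval $I$ on which $v_i^t$ is constant, and each strategy $s_i^\star$, the expected total gain of $i$ from playing $s_i^\star$ against $s^t_{-i}$ in all rounds $t\in I$ is at most $\sqrt{|I|\Lambda}$.
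\end{assumption}

By averaging, the same bound holds for mixed strategies $s_i^\star$.

\begin{definition}[Solution-based smoothness \cite{LST}]
A cost game (with $\mu<1$) or a mechanism is \emph{$(\lambda,\mu)$-smooth} if there are possibly mixed strategies $s_i^\star=s_i^\star(v_i,x_i)$ such that for all $v$, all feasible $x$ and all $s$, respectively,
\[
\sum_ic_i(s_i^\star,s_{-i};v_i)\le\lambda C(x;v)+\mu C(s;v),\qquad
\sum_{i:\,x_i\ne\emptyset}u_i(s_i^\star,s_{-i};v_i)\ge\lambda W(x;v)-\mu\rev(s).
\]
\end{definition}

In \cite{LST} the second sum is over all players, and the deviation of a non-winner is assumed to earn zero. This gives the same inequality.

\subsection{Applications}\label{sec:apps}

\paragraph{Simultaneous auctions.}
There are $\widetilde m$ goods with $B$ copies each, and $m=\widetilde mB$. A bidder wants at most one copy of each good. Her valuation is monotone and submodular, takes values in $[0,1]$, and has marginal values that are $0$ or at least $\rho$. Every bundle contains at most $d$ goods that together have its full value. This covers unit-demand bidders, and also $d$-demand bidders with gross-substitute valuations, which are submodular \cite{GS99}. Bids are multiples of $\zeta\rho$ in $[0,1]$, for a small constant $\zeta\le1/4$, and each bidder bids a positive amount on at most $d$ goods. The $B$ highest bids on each good win, with ties broken arbitrarily. Winners pay their bid in the \emph{first-price} auction, and the $(B+1)$-th highest bid (zero if there is none) in the \emph{uniform-price} auction.

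\paragraph{Linear congestion games.}
There are $m$ edges, and edge $e$ has latency $a_ef+b_e$ under load $f$, where $a_e>0$ and $b_e\ge0$. A type is a family of nonempty edge sets, called paths. A player picks one of her paths and pays its total latency. A solution assigns such a path to every player.

\section{Price of Anarchy with Dynamic Population via Benchmarks}\label{sec:poa}

A \emph{benchmark} is a sequence $x^1,\dots,x^T$ of feasible solutions. It may depend on the turnover, the types, and extra coins that are independent of the game. It is used only in the analysis. A \emph{stint} is a pair $(i,I)$, where $I$ is an interval of rounds on which $(v_i^t,x_i^t)$ is constant. Call the pair $(i,t)$ \emph{active} always in a cost game, and when $x_i^t\neq\emptyset$ in a mechanism.

\begin{lemma}[Comparison with a benchmark]\label{lem:compare}
Suppose that the stage game is $(\lambda,\mu)$-smooth. Take a benchmark and, depending on the same data, a partition of its active pairs into stints. Let $\Reg=\E\sum_{(i,I)}\sqrt{|I|\Lambda}$, where the sum is over these stints. Then, for cost games and mechanisms respectively,
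\[
(1-\mu)\,\mathsf C\le\lambda\sum_t\E[C(x^t;v^t)]+\Reg,\qquad
\max\{1,\mu\}\,\mathsf W\ge\lambda\sum_t\E[W(x^t;v^t)]-\Reg .
\]
\end{lemma}

\begin{proof}
The deviation $s_i^\star(v_i^t,x_i^t)$ is constant on each stint. Add up Assumption~\ref{ass:learn} over the stints, and apply smoothness in each round. For a cost game this gives $\mathsf C\le\lambda\sum_t\E[C(x^t;v^t)]+\mu\mathsf C+\Reg$. For a mechanism it gives
\[
\sum_t\E\Big[\sum_{i:\,x_i^t\ne\emptyset}u_i(s^t;v_i^t)+\mu\rev(s^t)\Big]\ge\lambda\sum_t\E[W(x^t;v^t)]-\Reg .
\]
The bracket on the left is at most $\max\{1,\mu\}W(s^t;v^t)$, since utilities and revenue are nonnegative.
\end{proof}

A benchmark is \emph{$k$-stable} if the expected number of active pairs $(i,t)$ with $t\geq 2$ and $(v_i^t,x_i^t)\ne(v_i^{t-1},x_i^{t-1})$ is at most $k$. It is \emph{$\beta$-approximate} if $\sum_t\E[C(x^t;v^t)]\le\beta\,\mathsf{OPT}$, or respectively $\beta\sum_t\E[W(x^t;v^t)]\ge\mathsf{OPT}$. Both conditions are implied by those of \cite[Section 3]{LST}.

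\begin{theorem}[Efficiency theorem of \cite{LST}]\label{thm:stable}
If the stage game is $(\lambda,\mu)$-smooth and a $k$-stable $\beta$-approximate benchmark exists, then, for cost games and mechanisms respectively,
\[
\mathsf C\le\frac{\lambda\beta\,\mathsf{OPT}+\sqrt{nT(n+k)\Lambda}}{1-\mu},\qquad
\mathsf W\ge\frac{(\lambda/\beta)\,\mathsf{OPT}-\sqrt{mT(m+k)\Lambda}}{\max\{1,\mu\}} .
\]
\end{theorem}

\begin{proof}
Let $M=n$ for a cost game and $M=m$ for a mechanism, and partition the active pairs into maximal stints. Their total length is at most $MT$. Each starts in round $1$ or at a change, so their number $J$ has $\E[J]\le M+k$. By the Cauchy--Schwarz and Jensen inequalities, $\Reg\le\E\sqrt{JMT\Lambda}\le\sqrt{MT(M+k)\Lambda}$. Apply Lemma~\ref{lem:compare}.
\end{proof}

\section{Benchmarks via Random Restarts}\label{sec:restart}

The next theorem takes the place of both the greedy and the privacy constructions. It assumes nothing about the optimization problem except downward closure. Write $\psi=p\Lambda/\rho^2$.

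\begin{theorem}[Efficiency theorem without a stability hypothesis]\label{thm:restart}
Consider a $(\lambda,\mu)$-smooth mechanism whose solutions are downward closed and have at most $m$ winners. For every $\eta\in(0,1)$,
\begin{equation}\label{eq:additive}
\mathsf W\ge\frac{1-\eta}{\max\{1,\mu\}}\Big(\lambda\,\mathsf{OPT}-m\big(T\sqrt p+2\sqrt T\big)\sqrt{\Lambda/\eta}\Big).
\end{equation}
In particular, if $T\ge1/p$ and $\mathsf{OPT}\ge m\rho T$, then
\begin{equation}\label{eq:relative}
\mathsf W\ge\frac{1-\eta}{\max\{1,\mu\}}\Big(\lambda-3\sqrt{\psi/\eta}\Big)\mathsf{OPT}.
\end{equation}
\end{theorem}

\begin{proof}
Let $g_t=\sum_{j=0}^{T-t}(1-p)^j$, the expected remaining lifetime of a player in round $t$, and put
\[
\ell_t=1-\eta+\eta g_t\ \ge 1,\qquad h_t=(1-\eta)/\ell_t .
\]
Declare each round $t$ a \emph{restart} with probability $h_t$, independently of everything else. At a restart, let $x^t$ be optimal for $v^t$. In any other round, obtain $x^t$ from $x^{t-1}$ by giving $\emptyset$ to the newcomers, where $x^0=(\emptyset,\dots,\emptyset)$. Each winner at a restart begins a stint, which lasts until the next restart, her departure, or the end of the game. These stints partition the active pairs.

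Let $D_{i,t}$ be the length that such a stint of player $i$ would have if it began in round $t$. It depends only on later restarts and departures, so it is independent of $v^t$ and of whether $t$ is a restart. Its mean is $\ell_t$. Indeed $D_{i,T}=1=\ell_T$, and by backward induction
\[
\E[D_{i,t}]=1+(1-p)(1-h_{t+1})\ell_{t+1}=1+(1-p)\,\eta g_{t+1}=\ell_t .
\]
Group the welfare of the benchmark, and the regret, by the round in which each stint begins. Using Jensen's inequality for the regret, we get
\[
\sum_t\E[W(x^t;v^t)]=\sum_th_t\ell_t\,\E[\opt(v^t)]=(1-\eta)\,\mathsf{OPT},
\]
\[
\Reg\le\sum_th_t\,m\sqrt{\ell_t\Lambda}=(1-\eta)\,m\sum_t\sqrt{\Lambda/\ell_t}.
\]
With $r=T-t+1$, the bound $(1-p)^r\le1/(1+pr)$ gives $1/g_t\le p+1/r$. Since $\ell_t\ge\eta g_t$, it follows that $\sum_t\ell_t^{-1/2}\le(T\sqrt p+2\sqrt T)/\sqrt\eta$. Lemma~\ref{lem:compare} now gives \eqref{eq:additive}. For \eqref{eq:relative}, use $\sqrt T\le T\sqrt p$ and $mT\le\mathsf{OPT}/\rho$.
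\end{proof}

\begin{remark}
The probabilities $h_t$ are forced by the requirement $h_t\,\E[D_{i,t}]=1-\eta$. Far from the end of the game, and for $p\ll\eta\ll1$, they are about $p/\eta$. They rise near the end, where an allocation has less time to be used.
\end{remark}

\section{Applications of Restarts in Dynamic-Population Games}

In this section $T\ge1/p$, as in \cite{LST}.

\subsection{First-price auctions}

\begin{lemma}[after \cite{ST13}]\label{lem:first}
The first-price auction is $(\frac12-\zeta,1)$-smooth.
\end{lemma}

\begin{theorem}[Main theorem for first-price auctions]\label{thm:first}
If $\mathsf{OPT}\ge m\rho T$, then for every $\eta\in(0,1)$,
\[
\mathsf W\ge(1-\eta)\Big(\tfrac12-\zeta-3\sqrt{\psi/\eta}\Big)\mathsf{OPT}.
\]
In particular, $\mathsf W\ge(\frac12-\zeta-4\psi^{1/3})\,\mathsf{OPT}$.
\end{theorem}

\begin{proof}
Allocations of items are downward closed and have at most $m$ winners, so \eqref{eq:relative} and Lemma~\ref{lem:first} give the first bound. The second is trivial if $9\psi\ge1$. Otherwise take $\eta=(9\psi)^{1/3}$, so that $3\sqrt{\psi/\eta}=\eta$ and the total loss is at most $\frac32\eta\le4\psi^{1/3}$.
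\end{proof}

Both first-price theorems of \cite{LST} follow. The second involves the privacy parameter chosen in their proof,
\begin{equation}\label{eq:eps}
\epsilon=\frac{12}{\alpha^3B}\Big(360\sqrt2\,\log\big(90n/\alpha^2\big)^{5/2}\log(4mn^2)+4\Big),\qquad\alpha=\eta\rho .
\end{equation}
The factor in parentheses exceeds $500$. Also $n\ge\mathsf{OPT}/T\ge m\rho\ge B\rho$. Therefore
\begin{equation}\label{eq:neps}
n\epsilon\ge6000/\eta .
\end{equation}

\begin{corollary}[{\cite[Sections 4.3 and 6.1]{LST}}]\label{cor:first}
Suppose that $\mathsf{OPT}\ge m\rho T$. With $\log(1/\rho)$ read as at least $1/10$, and for every $\eta\in(0,1)$,
\begin{align*}
\mathsf W&\ge\Big(\frac{1-2\zeta}4-\sqrt[3]{16\,p\log(1/\rho)\Lambda/\rho^2}\Big)\mathsf{OPT},\\
\mathsf W&\ge\frac{1-2\zeta}2\,(1-\eta)\Big(1-\frac1\rho\sqrt{p(3+2n\epsilon)\Lambda}\Big)\mathsf{OPT}.
\end{align*}
\end{corollary}

\begin{proof}
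Let $u$ be the cube root in the first bound. We may assume that $u\le1/4$, since $\mathsf W\ge0$. Theorem~\ref{thm:first} with $\eta=1/2$ gives the factor $\frac{1-2\zeta}4-\sqrt{9\psi/2}$, and $9\psi/2=9u^3/(32\log(1/\rho))\le u^2$. The second bound follows from Theorem~\ref{thm:first} because $3/\sqrt\eta\le(\frac12-\zeta)\sqrt{2n\epsilon}$, by \eqref{eq:neps} and $\zeta\le1/4$.
\end{proof}

\subsection{Asymptotic optimality with uncertain participation}

Now each bidder in the uniform-price auction is absent from each round with probability $q\in(0,1)$. Absences are independent of each other and of the types, the turnover and that round's bids. Let $z^t$ record who is present, and let $\mathsf{OPT}_q=\sum_t\E[\opt(z^t;v^t)]$, where $\opt(z;v)$ is the optimal welfare of the bidders present.

We average utilities, revenue and welfare over $z$, and regard the result as the stage mechanism. As its solutions we take profiles of \emph{lotteries}. Here $x_i$ is a distribution over bundles, its value is $v_i(x_i)=(1-q)\,\E_{X\sim x_i}[v_i(X)]$, and the profile is feasible if
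\begin{equation}\label{eq:lottery}
(1-q)\sum_i\Pr_{X\sim x_i}[j\in X]\le B\qquad\text{for every good }j .
\end{equation}

\begin{lemma}[after \cite{FILRS16}]\label{lem:uniform}
With these solutions, the averaged uniform-price auction is $(1-\zeta-\delta/\rho,\,1)$-smooth, where $\delta=1/\sqrt{q(1-q)B}$.
\end{lemma}

\begin{theorem}[Main theorem for uniform-price auctions]\label{thm:uniform}
If $n\le m$ and $\mathsf{OPT}_q\ge m\rho T$, then for every $\eta\in(0,1)$,
\[
\mathsf W\ge(1-\eta)\Big(1-\zeta-\delta/\rho-3\sqrt{\psi/\eta}\Big)\mathsf{OPT}_q .
\]
\end{theorem}

\begin{proof}
We may assume that the factor on the right is positive. Lottery profiles are downward closed and have at most $n\le m$ winners. Given $v$, fix an optimal allocation for each $z$, and let $x_i$ be the distribution of $i$'s bundle conditional on her presence. This profile satisfies \eqref{eq:lottery} and has welfare $\E_z[\opt(z;v)]$. Hence the lottery optimum satisfies $\mathsf{OPT}\ge\mathsf{OPT}_q$, and \eqref{eq:relative} with Lemma~\ref{lem:uniform} gives the claim.
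\end{proof}

By \eqref{eq:neps}, $3/\sqrt\eta\le\sqrt{2n\epsilon}$. The theorem therefore implies the bound of \cite[Section 6.2]{LST},
\begin{equation}\label{eq:LSTuniform}
\mathsf W\ge\Big((1-\zeta)(1-\eta)-\frac{4\delta}{\rho}-\frac1\rho\sqrt{p(3+2n\epsilon)\Lambda}\Big)\mathsf{OPT}_q .
\end{equation}

\begin{remark}[Reading the statements of \cite{LST}]\label{rem:reading}
\leavevmode
\begin{enumerate}
\item The printed formula for $\epsilon$ substitutes $\eta/\rho$ for $\alpha$ in \eqref{eq:eps}. Their proof sets $\eta=\alpha/\rho$, and the turnover rate that they deduce afterwards agrees with the proof. We recover the bounds with the value from the proof, not the misprinted one.
\item The convention on $\log(1/\rho)$ matters only for $\rho>0.9$. Some convention is needed: at $\rho=1$ the printed error term vanishes even for $p=T=1$, when learning guarantees nothing.
\item Their proof of \eqref{eq:LSTuniform} applies the lower bound $m\rho T$ to $\mathsf{OPT}_q$, as we do. If it is assumed only for the optimum under full participation, then $\mathsf{OPT}_q\ge(1-q)m\rho T$, and the last term of Theorem~\ref{thm:uniform} is divided by $1-q$. By \eqref{eq:neps}, this still implies \eqref{eq:LSTuniform} for all $q\le0.9$.
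\end{enumerate}
\end{remark}

\subsection{Congestion games}\label{sec:routing}

In a congestion game newcomers must be routed, so the benchmark cannot ignore them. On the other hand, one player has little effect on the optimum, so we can restart at fixed times. Let
\[
A=\max_e(a_e+b_e),\qquad H=nmA,\qquad K=m^2A/\min_ea_e .
\]
No player's cost exceeds $H$. As in \cite{LST}, Assumption~\ref{ass:learn} applies to the costs divided by $H$.

\begin{lemma}[\cite{CK05}]\label{lem:linear}
Linear congestion games are $(5/3,1/3)$-smooth.
\end{lemma}

\begin{theorem}[Main theorem for linear congestion games]\label{thm:routing}
For every $\eta>0$,
\[
\mathsf C\le\frac52\Big(1+\eta+K\sqrt{p(1+K/\eta)\Lambda}\Big)\mathsf{OPT}.
\]
\end{theorem}

\begin{proof}
In any solution the edge loads sum to at least $n$. By Cauchy--Schwarz,
\begin{equation}\label{eq:optlower}
\opt(v)\ge(n^2/m)\min_ea_e=nH/K .
\end{equation}
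Also, replacing one player and her path raises the social cost by at most $2H$. Indeed, removing her does not raise it, and adding a player to an edge of load $f\le n-1$ adds $a_e(2f+1)+b_e\le2nA$.

Restart in round $1$ and every $L=1+\lfloor\eta/(2Kp)\rfloor$ rounds thereafter. At a restart the benchmark is optimal. Between restarts everyone keeps her path, and each newcomer is given any one of hers. Let $\tau\le t$ be the latest restart, and let $D$ be the number of replacements between rounds $\tau$ and $t$. Applying the replacement bound forwards and then backwards in time gives
\[
C(x^t;v^t)\le\opt(v^\tau)+2HD\le\opt(v^t)+4HD .
\]
We have $\E[D]=np(t-\tau)$, and the average of $t-\tau$ over all rounds is at most $(L-1)/2$. By \eqref{eq:optlower},
\[
\sum_t\E[C(x^t;v^t)]\le\mathsf{OPT}+2HnpT(L-1)\le(1+\eta)\,\mathsf{OPT}.
\]
The benchmark is $k$-stable for $k=nT/L+npT$. As $T\ge1/p$ and $1/L\le 2Kp/\eta$, we have $n+k\le2npT(1+K/\eta)$. Theorem~\ref{thm:stable}, rescaled by $H$, and Lemma~\ref{lem:linear} give
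\[
\mathsf C\le\tfrac52(1+\eta)\,\mathsf{OPT}+\tfrac32HnT\sqrt{2p(1+K/\eta)\Lambda}.
\]
Finally, $HnT\le K\,\mathsf{OPT}$ by \eqref{eq:optlower}, and $\frac32\sqrt2\le\frac52$.
\end{proof}

\begin{remark}
The bound of \cite[Section 6.3]{LST} has $6n\epsilon$ in place of $K/\eta$, where now
\[
n\epsilon=\eta^{-2}m^{9/2}(A/\min_ea_e)^2\,\mathrm{polylog}(n,m)\ge K^2/\eta^2 .
\]
For $\eta\le K$ it therefore follows from Theorem~\ref{thm:routing}. For $\eta>K$ it is trivial, since every profile costs at most $nH\le K\,\opt(v)$.
\end{remark}

\appendix
\section{Static smoothness proofs}\label{app:smooth}

Both auction proofs use the following weights. Given $v_i$ and a bundle $X$, list at most $d$ goods of $X$ that together have value $v_i(X)$. Let $w_j$ be the marginal value of $j$ given the goods before it in the list, and let $w_j=0$ for unlisted goods. Then each $w_j$ is $0$ or at least $\rho$, and $\sum_jw_j=v_i(X)$. By monotonicity and submodularity, $v_i(S)\ge\sum_{j\in S}w_j$ for every bundle $S$.

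\begin{proof}[Proof of Lemma~\ref{lem:first}]
Take $X=x_i$, and let $i$ deviate by bidding $w_j/2$ on each good $j$, rounded down to a multiple of $\zeta\rho$. This bid is at least $(\frac12-\zeta)w_j$. Let $\theta_j$ be the $B$-th highest bid on $j$ in $s$, or zero if there is none. If she wins $j$, then $w_j$ exceeds her payment by at least $w_j/2$. If she loses it, then $\theta_j\ge(\frac12-\zeta)w_j$. So her utility is at least
\[
\sum_{j:\,w_j>0}\big((\tfrac12-\zeta)w_j-\theta_j\big)\ge(\tfrac12-\zeta)v_i(x_i)-\sum_{j\in x_i}\theta_j .
\]
Sum over the winners of $x$. Each good lies in at most $B$ bundles, and $B\sum_j\theta_j\le\rev(s)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
Fix $s$. Let $\theta_j$ and $\pi_j$ be the $B$-th and $(B+1)$-th highest bids on $j$ among the bidders present, with missing bids counted as zero. The averaged revenue is $B\sum_j\E[\pi_j]$, and
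\[
\E[\theta_j-\pi_j]=\int_0^1\Pr[\text{exactly $B$ present bids on $j$ exceed }\xi]\,d\xi .
\]
Suppose that $r$ bids on $j$ in $s$ exceed $\xi$. If $r<B$, the integrand is zero. Otherwise, put $\sigma^2=q(1-q)$. For $|\phi|\le\pi$ we have $|q+(1-q)e^{\mathrm i\phi}|^2=1-4\sigma^2\sin^2(\phi/2)\le e^{-4\sigma^2\phi^2/\pi^2}$. By Fourier inversion, the integrand is at most
\[
\frac1{2\pi}\int_{-\pi}^{\pi}|q+(1-q)e^{\mathrm i\phi}|^r\,d\phi\le\frac1{2\pi}\int_{\mathbb R}e^{-2B\sigma^2\phi^2/\pi^2}\,d\phi=\sqrt{\pi/8}\;\delta .
\]
Hence $\E[\theta_j]\le\E[\pi_j]+\delta$.

Let $i$ deviate by drawing $X\sim x_i$ and bidding $w_j$ on each good $j$, rounded down to a multiple of $\zeta\rho$. This bid is at least $(1-\zeta)w_j$. Let $\theta_j^{-i}\le\theta_j$ be the $B$-th highest bid among the \emph{other} bidders present, and suppose that $i$ is present. If she wins $j$, she pays $\theta_j^{-i}$, which is at most her bid. If she loses it, then $\theta_j^{-i}\ge(1-\zeta)w_j$. So her utility is at least $\sum_{j:\,w_j>0}((1-\zeta)w_j-\theta_j^{-i})$.

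The variable $\theta_j^{-i}$ is independent of $X$ and of her presence, and its mean is at most $\E[\pi_j]+\delta w_j/\rho$ whenever $w_j>0$. Her averaged utility is therefore at least
\[
(1-\zeta-\delta/\rho)\,v_i(x_i)-(1-q)\sum_j\Pr_{X\sim x_i}[j\in X]\;\E[\pi_j].
\]
Sum over the winners of $x$ and use \eqref{eq:lottery}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Let each player deviate to her path in $x$, and let $y_e$ and $f_e$ be the loads of edge $e$ under $x$ and $s$. The deviation costs sum to at most $\sum_ey_e(a_e(f_e+1)+b_e)$. It thus suffices to show that $y(f+1)\le\frac53y^2+\frac13f^2$ for integers $y,f\ge0$. This is clear for $y=0$, and for $y=1$ it says $(f-1)(f-2)\ge0$. For $y\ge2$, add the inequalities $yf\le\frac34y^2+\frac13f^2$ and $y\le\frac12y^2$.
\end{proof}

\end{document}
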